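# The fractional susceptibility function of the quadratic family at the threshold exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi and Smania described the singularity at exponent 1/2 of a "frozen" approximation to the fractional susceptibility function of the quadratic family, at the countably many mixing Misiurewicz–Thurston parameters. We determine the singular part of both the frozen and the true function at every mixing Collet–Eckmann parameter, with no recurrence assumption. We prove that their half-transversality hypothesis holds at every Misiurewicz–Thurston parameter in (1,2). We also prove their natural boundary conjecture, and disprove their conjecture that the radial residue at 1 is nonzero whenever it exists.

## 1. Introduction

### Setting

Let $f_t(x)=t-x^2$. Fix $t\in(1,2)$, write $f=f_t$, and put
$$v_n=f^n(t),\qquad D_n=(f^n)'(t),\qquad s_n=\operatorname{sgn}D_n,\qquad K=[v_1,v_0],\qquad I=[-p,p],$$
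where $-p$ is the negative fixed point. Then $K\subset\operatorname{int}I$, $f^{-1}(I)=I$, and $|f'|\le4$ on $I$. The parameter $t$ is called:

- *mixing* if $f|_K$ is topologically mixing;
- *Collet–Eckmann* (CE) if $|D_n|\ge c\lambda^n$ for some $c>0$ and $\lambda>1$;
- *Misiurewicz–Thurston* (MT) if the orbit of $0$ lands on a repelling cycle;
- *TSR* if it is CE and
$$\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\sum_{i<N,\ |v_i|<\eta}\log\frac1{|v_i|}=0.\tag{1}$$

Let $t$ be mixing and CE, with absolutely continuous invariant probability $\mu=\rho\,dx$. Let $\mathcal L$ be the transfer operator of $f$ on $L^1(\mathbb R)$. Put $\tau_\delta\psi(x)=\psi(x-\delta)$ and $\Delta_\delta=\tau_\delta-1$. The transfer operator of $f_{t+\delta}$ is $\mathcal L_\delta=\tau_\delta\mathcal L$, so $(\mathcal L_\delta-\mathcal L)\rho=\Delta_\delta\rho$.

Fix $I_0=[-p_0,p_0]$ with $t<p_0<p$. Take $\delta_0>0$ so small that $f_{t+\delta}(I_0)\subset I_0$ and $K+\delta\subset\operatorname{int}I_0$ for $|\delta|\le\delta_0$. A measurable set $\Omega\subset[t-\delta_0,t+\delta_0]$ is *admissible* if
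$$|[t-h,t+h]\setminus\Omega|=O(h^\beta)\quad(h\to0)\qquad\text{for some }\beta>1.$$
The whole interval is admissible, and so is any subset satisfying the density condition required in [BS].

Let $d\nu=\frac1{4\sqrt\pi}\operatorname{sgn}(\delta)|\delta|^{-3/2}d\delta$. For $\phi\in C^1(I)$, the *true* and *frozen* fractional susceptibility functions of [BS] at exponent $1/2$ are $\Psi^\Omega_\phi(z)=\sum_{j\ge0}a_j^\Omega z^j$ and $\Psi^{\rm fr}_\phi(z)=\sum_{j\ge0}a_j^{\rm fr}z^j$, where
$$a_j^\Omega=\int_{\Omega-t}\Big(\int\phi\circ f_{t+\delta}^j\,\Delta_\delta\rho\,dx\Big)d\nu,\qquad
a_j^{\rm fr}=\int_{\mathbb R}\Big(\int\phi\circ f^j\,\Delta_{\bar\delta}\rho\,dx\Big)d\nu .$$
Here $\bar\delta$ is the point of $[-\delta_0,\delta_0]$ nearest to $\delta$. Integrating first in $x$ gives the improper, or distributional, $\delta$-integrals of [BS].

### Previous results

The main theorem of Baladi and Smania [BS, Theorem C] concerns $\Psi^{\rm fr}_\phi$ at mixing MT parameters. It gives a pole at $z=1$ for generic $\phi$, provided that
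$$\mathcal J_{1/2}(t):=\sum_{k\ge0}s_k|D_k|^{-1/2}\ne0.$$
They tested this hypothesis numerically at 858 parameters.

Their Conjecture A(iii) makes four assertions, for almost every mixing TSR parameter, a suitable $\Omega$, and generic $\phi\in C^N$:

1. $\Psi^\Omega_\phi$ is holomorphic in the unit disc.
2. The unit circle is its natural boundary.
3. $\lim_{z\uparrow1}\Psi_\phi^\Omega(z)$ does not exist.
4. $\lim_{z\uparrow1}(z-1)\Psi^\Omega_\phi(z)$ is nonzero if it exists.

Sedro studied exponents strictly below $1/2$. He obtained holomorphy beyond the unit disc for the frozen function at mixing Misiurewicz parameters [S1], and for the true function on certain sets of CE parameters [S2]. For piecewise expanding maps, natural boundaries of the ordinary susceptibility function were found by Baladi, Marmi and Sauzin [BMS]. At exponent $1/2$, I know of no earlier result for the true function, or for an infinite critical orbit.

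### New results

Write $[x]^{1/2}=\operatorname{sgn}(x)\sqrt{|x|}$ and $T_k=\sum_{i\ge k}1/D_i$. Define
$$w_k^{\rm fr}=[T_k-T_{k+1}]^{1/2},\qquad w_k=[T_k]^{1/2}-[T_{k+1}]^{1/2},$$
$$U^{\rm fr}(z)=\sum_{k\ge0}w^{\rm fr}_kz^{-k},\qquad U(z)=\sum_{k\ge0}w_kz^{-k}.$$
Both series converge for $|z|>\lambda^{-1/2}$ and have nonzero constant term. Moreover
$$U^{\rm fr}(1)=\mathcal J_{1/2}(t),\qquad U(1)=[\mathcal J_1(t)]^{1/2},$$
where $\mathcal J_1(t)=T_0$ is the classical transversality sum. It is nonzero at every CE parameter [T, Le].

Put $\varphi=1_I(\phi-\mu(\phi))$ and $\Phi_n=\varphi\circ f^n$. Define
$$H_n(y)=\mathrm{p.v.}\!\int\frac{\Phi_n(y+u)}u\,du,\qquad b_n(\phi)=\varphi(v_n)+\frac1\pi H_n(t),\qquad B_\phi(z)=\sum_{n\ge0}b_n(\phi)z^n .$$

**Theorem 1.** *Let $t$ be any mixing CE parameter and let $\Omega$ be admissible. The limit $\rho(0):=\lim_{r\to0}\mu[-r,r]/2r$ exists and is positive. Put $\kappa=\frac{\sqrt\pi}2\rho(0)$. Then $|b_n|\le C(n+1)\|\phi\|_{C^1}$, and for some $\theta<1$,*
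$$a_j^{\rm fr}=\kappa\sum_{k\ge0}w^{\rm fr}_kb_{j+k}+O(\theta^j\|\phi\|_{C^1}),\qquad
a_j^\Omega=\kappa\sum_{k\ge0}w_kb_{j+k}+E_j+O(\theta^j\|\phi\|_{C^1}),\tag{2}$$
*where $|E_j|\le C\|\phi\|_\infty$ and $\frac1N\sum_{j<N}E_j\to0$. Consequently both functions are holomorphic in the unit disc, and*
$$\Psi^{\rm fr}_\phi=\kappa\,U^{\rm fr}B_\phi+V^{\rm fr},\qquad \Psi^\Omega_\phi=\kappa\,UB_\phi+\sum_jE_jz^j+V,\tag{3}$$
*with $V^{\rm fr}$ and $V$ holomorphic in an annulus containing the unit circle.*

*Suppose in addition that $\Omega$ is uniformly mixing: for some $C$ and $\theta_1<1$, we have $\|\mathcal L_\delta^n\psi\|_1\le C\theta_1^n\|\psi\|_{C^1}$ whenever $t+\delta\in\Omega$, $\operatorname{supp}\psi\subset I_0$ and $\int\psi=0$. Then $E_j$ decays exponentially, so its series can be absorbed into $V$.*

**Theorem 2.** *(a) $\mathcal J_{1/2}(t)\neq0$ for every MT parameter $t\in(1,2)$.*

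*(b) Let $t$ be mixing and MT, with postcritical cycle of period $q$. Then $(1-z^{2q})B_\phi(z)$ is holomorphic in a disc of radius greater than one. The functional $\bar b=\lim\frac1N\sum_{n<N}b_n$ is continuous on $C^1(I)$ and is not identically zero on $C^\infty(I)$. For every admissible $\Omega$,*
$$\lim_{z\uparrow1}(1-z)\Psi_\phi^{\rm fr}(z)=\kappa\,\mathcal J_{1/2}(t)\,\bar b(\phi),\qquad
\lim_{z\uparrow1}(1-z)\Psi_\phi^\Omega(z)=\kappa\,[\mathcal J_1(t)]^{1/2}\,\bar b(\phi).$$
*Both limits are therefore nonzero for all $\phi$ outside one closed hyperplane.*

**Theorem 3.** *Let $t$ be mixing and TSR, with infinite critical orbit, and let $\Omega$ be admissible.*

*(a) For $1\le N\le\infty$ and a residual set of $\phi\in C^N(I)$, the unit circle is a natural boundary for both $\Psi^\Omega_\phi$ and $\Psi_\phi^{\rm fr}$.*

*(b) If $\frac1n\sum_{i<n}\delta_{v_i}\to\mu$ weakly, then for every $\phi\in C^1(I)$ both $(1-z)\Psi^\Omega_\phi(z)$ and $(1-z)\Psi^{\rm fr}_\phi(z)$ tend to $0$ as $z\uparrow1$.*

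The hypothesis of (b) holds at almost every CE parameter, by Avila and Moreira [AM]. Thus assertions 1 and 2 of Conjecture A(iii) are true, and assertion 4 is false. At mixing MT parameters, assertions 3 and 4 hold by Theorem 2. I do not settle assertion 3 at typical parameters, nor the positivity of $\mathcal J_{1/2}$ conjectured in [BS].

**Remark 1.** Conjecture A+ of [BS] predicts the multiplier $U^{\rm fr}$ for the true function as well. However, $U\ne U^{\rm fr}$ at every CE parameter. Indeed, $w_k=w^{\rm fr}_k$ only if $T_kT_{k+1}=0$. Equality for all $k$ would force $T_1=T_3=0$, hence $v_1=1/2$, whereas $v_1<0$.

**Remark 2.** In [BS, Theorem C] the Hilbert transform term is multiplied by the unsigned series $\sum|D_k|^{-1/2}z^{-k}$. Formula (3) corrects this. The discrepancy comes from a sign in [BS, Lemma 4.4]: the polar part of the half derivative of a one-sided spike is $-1/(2\sqrt\pi(x-x_0))$ for both orientations. No result of [BS] is used below.

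### Known facts used

Except in §6.1, $t$ is mixing and CE. The constants $C,c,\varepsilon>0$ and $\theta<1$ may change from line to line. The norm $\|\cdot\|_{BV}$ is total variation on $\mathbb R$, so $\|\Delta_\delta\psi\|_1\le|\delta|\,\|\psi\|_{BV}$.

- **(F1)** We have $\rho=0$ off $K$ and $\rho\ge c$ almost everywhere on $K$ [K, N]. Also $\mu(E)\le C|E|^{1/2}$ for measurable $E$ ([NS]; see [MS, Chapter V.4]).
- **(F2)** For Lipschitz $\psi$, $\|\mathcal L^n(\psi\rho)-\mu(\psi)\rho\|_1\le C\theta^n\|\psi\|_{\rm Lip}$ ([KN]; in this form, [RL, Corollary A]).
- **(F3)** For almost every $\delta\in[-\delta_0,\delta_0]$, one of the following holds [Ly, BL]. Either an attracting cycle of $f_{t+\delta}$ attracts almost every point of $I_0$, or $f_{t+\delta}$ has an ergodic absolutely continuous invariant probability and almost every orbit in $I_0$ enters the set where its density is positive.

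We also use three standard consequences of the negative Schwarzian derivative [MS]. All cycles of $f$ are repelling. The maximal length of a monotonicity interval of $f^n|_I$ tends to zero. For every inverse branch $g$ of an iterate, $|g'|^{-1/2}$ is concave.

## 2. The invariant density

Let $\sigma(u)=|u|^{-1/2}1_{u<0}$, so that $\|\Delta_h\sigma\|_1=4\sqrt{|h|}$. Let $\Lambda_k$ denote push-forward of densities by $u\mapsto v_k+D_ku$. The $k$-th *spike* is $S_k=\Lambda_k\sigma$. It equals $(|D_k|d)^{-1/2}$ at $v_k-s_kd$ for $d>0$, and vanishes on the other side of $v_k$.

**Lemma 4.** *For $\psi$ supported in $I$, $n\ge0$, and $0<r,|\delta|\le1/2$:*

*(a) $|f^{-n}[-r,r]|\le Cr$.*

*(b) $\|\Delta_\delta\mathcal L^n\psi\|_1\le C|\delta|^{1/2}\|\psi\|_{BV}$, and $\|\Delta_\delta\rho\|_1\le C|\delta|^{1/2}$.*

*(c) $\|\mathcal L^n\psi-\rho\int\psi\|_1\le C\theta^n\|\psi\|_{BV}$.*

*(d) If $\int\psi=0$, then $\|(\mathcal L_\delta^n-\mathcal L^n)\psi\|_1\le C|\delta|^{1/2}\log(1/|\delta|)\|\psi\|_{BV}$.*

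*Proof.* (a) Put $\mathcal M\psi=\mathcal L(1_{I\setminus K}\psi)$. The points that avoid $K$ for $n$ steps form two intervals adjacent to $\pm p$. There $f^n$ expands exponentially with bounded distortion, so $\|\mathcal M^n\psi\|_{BV}\le C\theta^n\|\psi\|_{BV}$. Also
$$\mathcal L^n\psi=\mathcal M^n\psi+\sum_{i<n}\mathcal L^{n-i}(1_K\mathcal M^i\psi).\tag{4}$$
With (F1), this gives $\mathcal L^n1_I\le C(1_I+\rho)$. Since $\mu[-r,r]=\mu[t-r^2,t]\le Cr$, part (a) follows.

(b) Write $\mathcal L^n\psi=\sum_g1_{J_g}|g'|\,\psi\circ g$, summing over the inverse branches $g$ of $f^n|_I$, with maximal open domains $J_g$. Concavity gives
$$|(\log|g'|)'(x)|\le2/\operatorname{dist}(x,\partial J_g).\tag{5}$$
Concavity also shows that if a branch is smooth on an interval up to and including an endpoint $a$, then $|g'|\le4|g'(a)|$ on the half adjacent to $a$.

Cut each $J_g$ at its midpoint. The two halves whose outer end is sent by $g$ to $\pm p$ contribute a function of variation at most $C(2p)^{-n}\|\psi\|_{BV}$.

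For any other half, the outer end is sent to a point $z$ with $f^m(z)=0$ for a unique $m<n$. Call $k=n-m-1$ the *type* of that half. Its outer end is $v_k$, and in the coordinate $x=v_k-s_kd$,
$$g=g_1(\pm G_k(d)),\qquad G_k(d)=\sqrt{t-\gamma_k(v_k-s_kd)}.$$
Here $\gamma_k$ is the branch of $f^{-k}$ with $\gamma_k(v_k)=t$, and $g_1$ is a branch of $f^{-m}$ defined near $0$. For $d\le|J_g|/2$, the endpoint estimate applied to $\gamma_k$ gives $G_k(d)\le2\sqrt{d/|D_k|}$.

Let $\Pi_k(d)$ be the sum of $|g'|$ at $d$ over the halves of type $k$ that contain $d$. By (5), each such $g$ maps $[d/2,d]$ to an interval of length at least $d|g'(d)|/8$. These intervals are disjoint, and $f^m$ maps them into $[-G_k(d),G_k(d)]$. Thus (a) gives
$$\Pi_k(d)\le C(|D_k|d)^{-1/2}.\tag{6}$$

Let $\psi_n^k$ be the contribution of the halves of type $k$ to $\mathcal L^n\psi$. By (5), its variation on $[d,2d]$, including the jumps at midpoints, is at most $C\Pi_k(d)\|\psi\|_{BV}$. Hence
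$$\|\psi_n^k1_{d\le d_0}\|_1+d_0\|\psi^k_n1_{d>d_0}\|_{BV}\le C|D_k|^{-1/2}d_0^{1/2}\|\psi\|_{BV}.\tag{7}$$
Taking $d_0=|\delta|$ and summing over $k$ proves the first assertion. By (F2) and density, $\mathcal L^n1_K\to|K|\rho$ in $L^1$, which gives the second.

(c) By (4), we may assume $\operatorname{supp}\psi\subset K$ and $\|\psi\|_{BV}=1$. By (F1) and (b), $F=\psi/\max(\rho,c)$ is bounded and $\|\Delta_hF\|_1\le C\sqrt{|h|}$. Its mollification at scale $h$ has Lipschitz norm $O(1/h)$ and is $O(h^{1/2})$-close to $F$ in $L^1$. By (F1), it is $O(h^{1/4})$-close in $L^1(\mu)$. Apply (F2) with $h=\theta^{n/2}$.

(d) Let $n_0=\lceil\log|\delta|/\log\theta\rceil$. For $n\le n_0$, use (b) and
$$\mathcal L_\delta^n-\mathcal L^n=\sum_{i=1}^n\mathcal L_\delta^{n-i}\Delta_\delta\mathcal L^i.$$
Together with (c), this shows that $\|\mathcal L^{n_0}\psi\|_1$ and $\|\mathcal L^{n_0}_\delta\psi\|_1$ each satisfy the stated bound. Both operators are $L^1$ contractions, which covers $n>n_0$. ∎

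Spike expansions of $\rho$ are known under recurrence assumptions [Ru, BS12]. The following version needs none.

**Proposition 5.** *The limit $\rho(0)>0$ exists, and for $|\delta|\le\delta_0$,*
$$\Big\|\Delta_\delta\rho-\rho(0)\sum_{k\ge0}\Delta_\delta S_k\Big\|_1\le C|\delta|^{1/2+\varepsilon}.$$

*Proof.* Let $\rho_m=\mathcal L^m(1_I/|I|)$, defined pointwise by the sum over branches. Since $|D_kv_k|=|D_{k+1}|/2$, estimate (6) gives $\rho_m(0)\le C$. The same identity gives $|v_k|\ge c4^{-k}$.

For small $r$, call a branch *long* if $J_g\supset[-\sqrt r,\sqrt r]$. By (5), a long branch satisfies $|g'|=|g'(0)|(1+O(\sqrt r))$ on $[-r,r]$.

If $g$ is not long and $x\in J_g\cap[-r,r]$, the end of $J_g$ nearest to $x$ lies in $[-3\sqrt r,3\sqrt r]$. By (6), these branches contribute at most
$$C\sum_{k:\,|v_k|\le3\sqrt r}|D_k|^{-1/2}|x-v_k|^{-1/2}.$$
Both the value of this sum at $0$ and its mean over $[-r,r]$ are at most $C\sum|D_{k+1}|^{-1/2}$, summed over the same indices. These indices satisfy $k\ge c\log(1/r)-C$, so the bound is $O(r^\varepsilon)$. Therefore, uniformly in $m$,
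$$\rho_m^{\rm long}=\rho_m(0)+O(r^\varepsilon)\ \text{ on }[-r,r],\qquad\int_{-r}^r(\rho_m-\rho_m^{\rm long})=O(r^{1+\varepsilon}).\tag{8}$$
As $\rho_m\to\rho$ in $L^1$, it follows that $\rho(0)$ exists and $\rho_m(0)\to\rho(0)$. Positivity comes from (F1).

We may assume that $|\delta|$ is small. Choose $C_1>1$ with $|(f^k)''|\le C_1^k$ on $I$. Let $d_0=|\delta|^{1-\alpha}$, where $0<\alpha\le1/2$, and consider $k$ with $C_1^k\le|\delta|^{-1/4}$. Then $G_k$ is defined on $(0,2d_0]$, and there
$$2G_k'=S_k\,(1+O(d_0^{1/2})).$$
Take $r=G_k(2d_0)$ and $m=n-k-1$. Each long branch $g_1$ produces two halves of type $k$ that contain $(0,d_0)$. So, on that interval,
$$G_k'\sum_\pm\rho_m^{\rm long}(\pm G_k)\ \le\ \rho_n^k\ \le\ G_k'\sum_\pm\rho_m(\pm G_k).$$
By (8), $\int_0^{d_0}|\rho_n^k-\rho_m(0)S_k|\le C|D_k|^{-1/2}d_0^{1/2+\varepsilon}$, with $\varepsilon$ independent of $\alpha$. Using (7) on $d>d_0$, we get
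$$\|\Delta_\delta(\rho_n^k-\rho_m(0)S_k)\|_1\le C|D_k|^{-1/2}\big(d_0^{1/2+\varepsilon}+|\delta|d_0^{-1/2}\big).$$
For small $\alpha$, the bracket is $O(|\delta|^{1/2+\varepsilon'})$ with $\varepsilon'>0$.

For each remaining $k$, (7) gives the bound $C|D_k|^{-1/2}|\delta|^{1/2}$. These bounds sum to $O(|\delta|^{1/2+\varepsilon'})$, because $k\ge c\log(1/|\delta|)$. Sum over $k$ and let $n\to\infty$. ∎

## 3. Transport by the perturbed map

The next estimate holds for all small $\delta$, whatever the dynamics of $f_{t+\delta}$.

**Proposition 6.** *For $|\delta|\le\delta_0$ and $j\ge0$,*
$$\Big\|\mathcal L^j\Delta_\delta\rho-\rho(0)\sum_k\mathcal L^{j+k}\Delta_{\delta/D_k}S_0\Big\|_1\le C|\delta|^{1/2+\varepsilon},\tag{9}$$
$$\Big\|\mathcal L_\delta^j\Delta_\delta\rho-\rho(0)\sum_k\mathcal L^{j+k}(\tau_{\delta T_k}-\tau_{\delta T_{k+1}})S_0\Big\|_1\le C|\delta|^{1/2}(|\delta|^\varepsilon+\theta^j).\tag{10}$$

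*Proof.* We may assume that $\ell=|\delta|$ is small. We linearise up to a time $N$, and use Lemma 4(d) afterwards.

*Choice of $N$.* Fix $\gamma\in(0,1)$ with $4^\gamma<\lambda$. Let $N$ be the first integer with $|D_N|\ge\ell^{-1/2-\gamma/8}$. Then $N\asymp\log(1/\ell)$, and
$$A:=\sum_{i<N}\frac{D_i^2}{|D_{i+1}|}\le C\sum_{i<N}|D_i|^{2-\gamma}\Big(\frac{4^\gamma}\lambda\Big)^i\le C\ell^{-1+\gamma/4}.$$
Put $R=\ell^{-\gamma/16}$, so that $AR\ell$ is small.

*Truncation.* Let $\chi=(\tau_a-\tau_b)\sigma$ with $|a|,|b|\le C\ell$. Put $\tilde\chi=(\tau_a-\tau_b)\tilde\sigma$, where
$$\tilde\sigma=\big(\min(\sigma,\sqrt{R/\ell})-(R\ell)^{-1/2}\big)_+ .$$
The difference $\sigma-\tilde\sigma$ is the sum of a function of $L^1$ norm at most $2\sqrt{\ell/R}$ and a function of variation $2(R\ell)^{-1/2}$. Hence
$$\|\chi-\tilde\chi\|_1\le C\sqrt{\ell/R},\qquad\|\tilde\chi\|_{BV}\le C\sqrt{R/\ell}.$$
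Also $\int\tilde\chi=0$, and $\tilde\chi$ is supported in $[-2R\ell,2R\ell]$.

*Linearisation.* Let $\delta'\in\{0,\delta\}$. In the coordinates $x_i=v_i+D_iu_i$, the map $f_{t+\delta'}$ reads exactly
$$u_{i+1}=u_i+\frac{\delta'}{D_{i+1}}-\frac{D_i^2}{D_{i+1}}u_i^2 .$$
Let $k\le n\le N$ and $|u_k|\le3R\ell$. By induction, $|u_i|\le4R\ell$ for $k\le i\le n$. Thus
$$u_n=u_k+\delta'(T_{k+1}-T_{n+1})+O(AR^2\ell^2),\qquad\frac{du_n}{du_k}=1+O(AR\ell).$$
The push-forward of $\tilde\chi$ by this map differs in $L^1$ from the corresponding translate by at most $CAR^2\ell^2\|\tilde\chi\|_{BV}\le C\ell^{1/2+3\gamma/32}$. Therefore
$$\big\|\mathcal L_{\delta'}^{n-k}\Lambda_k\chi-\Lambda_n\tau_{\delta'(T_{k+1}-T_{n+1})}\chi\big\|_1\le C\ell^{1/2+\gamma/32}.\tag{11}$$

*Summation.* Use Proposition 5, and note that $\Delta_\delta S_k=\Lambda_k\Delta_{\delta/D_k}\sigma$. In each of the sums involved, the $k$-th term has norm at most $4\sqrt{\ell/|D_k|}$. So the terms with $k>N$ total $O(\ell^{1/2+\varepsilon})$.

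For $k\le N$, apply (11) with $\delta'=0$ from time $0$ to time $k$. This compares $\mathcal L^k\Delta_{\delta/D_k}S_0$ with $\Delta_\delta S_k$, and proves (9).

For (10), let $k\le N$, $n=\min(j+k,N)$ and $\chi_k=(\tau_{\delta T_k}-\tau_{\delta T_{k+1}})\sigma$. Then
$$\tau_{\delta(T_{k+1}-T_{n+1})}\Delta_{\delta/D_k}\sigma=\tau_{-\delta T_{n+1}}\chi_k,$$
which is within $8\sqrt{\ell|T_{n+1}|}$ of $\chi_k$. By (11), both $\mathcal L_\delta^{n-k}\Delta_\delta S_k$ and $\mathcal L^n\Lambda_0\chi_k$ are within $C\sqrt\ell\,(\ell^{\gamma/32}+\lambda^{-n/2})$ of $\Lambda_n\tilde\chi_k$.

If $j+k>N$, there are $j+k-N$ further iterates to apply. The function $\Lambda_N\tilde\chi_k$ has integral zero. It is supported in $I$, because $R\ell|D_N|$ is small. Its variation is at most $C\sqrt{R/\ell}/|D_N|\le C\ell^{3\gamma/32}$. By Lemma 4(d), iterating it with $\mathcal L_\delta$ instead of $\mathcal L$ costs $O(\ell^{1/2+\varepsilon})$.

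Summing over $k\le N$ gives (10). ∎

## 4. The Hilbert transform term

For $0<r\le4$, put
$$P_{y,r}(\Phi)=\mathrm{p.v.}\!\int_{|u|<r}\Phi(y+u)\frac{du}u.$$
Thus $H_n(y)=P_{y,4}(\Phi_n)$ for $y\in K$.

**Lemma 7.** *Let $y\in K\setminus\{0\}$, $d=\min(r,|y|/4)$ and $r'=2|y|d$. There is a compactly supported function $e=e_{y,r}$, with $\|e\|_1\le Cd/|y|$ and $\|e\|_{BV}\le C/d$, such that*
$$P_{y,r}(\Phi\circ f)=\operatorname{sgn}f'(y)\,P_{f(y),r'}(\Phi)+\int(\Phi\circ f)\,e\,dx$$
*for every bounded $\Phi$ that is $C^1$ near $f(y)$.*

*Proof.* By symmetry, assume $y>0$. Let $W=\{x>0:|x^2-y^2|<r'\}$. The substitution $u=y^2-x^2$ gives
$$-P_{f(y),r'}(\Phi)=\mathrm{p.v.}\!\int_W\Phi(f(x))\Big(\frac1{x-y}+\frac1{x+y}\Big)dx .$$
The endpoints of $W$ are $y\pm d+O(d^2/y)$, and their distances from $y$ are comparable to $d$. Hence
$$\frac{1_{|x-y|<d}-1_W}{x-y}-\frac{1_W}{x+y}$$
satisfies the stated bounds. This settles the case $r=d$.

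If $r>d=y/4$, there remains the kernel $1_{d<|x-y|<r}/(x-y)$. Since $\Phi\circ f$ is even, we may replace this kernel by its even part. The even part has supremum and variation $O(1/y)$. For $|x|>2y$ it is $O(y/x^2)$, except on two intervals of length at most $2y$. So its $L^1$ norm is $O(1)$. ∎

Iterate Lemma 7 along the critical orbit, with $r_0=4$ and $r_{i+1}=r_i'$. This gives
$$b_n(\phi)=\varphi(v_n)+\frac{s_n}\pi P_{v_n,r_n}(\varphi)+Q_n(\phi),\qquad Q_n(\phi)=\frac1\pi\sum_{m=1}^ns_{n-m}\int\Phi_m\,e_{v_{n-m},r_{n-m}}.\tag{12}$$
By Lemma 4(c), $|\int\Phi_me_{y,r}|\le C\|\phi\|_\infty\min(d/|y|,\theta^m/d)$. Therefore
$$|Q_n(\phi)|\le C\|\phi\|_\infty Z_n,\qquad Z_n:=\sum_{m=1}^n\min\Big(1,\sqrt{\theta^m/|v_{n-m}|}\Big).\tag{13}$$
In particular, $|b_n|\le C(n+1)\|\phi\|_{C^1}$.

We can also reset the radius to $4$ after each step. The added kernel has variation $O(y^{-2})$, so
$$H_{m+1}(y)=\operatorname{sgn}f'(y)\,H_m(f(y))+O(\theta^my^{-2}\|\phi\|_\infty).\tag{14}$$

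Fix $\theta$ as in (13) and (14). Call $n$ *$\eta$-good* if $|v_{n-m}|\ge\eta\theta^{m/4}$ for $1\le m\le n$.

**Lemma 8.** *(a) If $n$ is $\eta$-good and $l\ge-n$, then $Z_{n+l}\le C_\eta+|l|$.*

*(b) If $\|\phi\|_\infty\le1$ and $\|\phi\|_{L^1(I)}\to0$, then $Q_n(\phi)\to0$ uniformly over $\eta$-good $n$.*

*(c) If $t$ is TSR, the upper density of the times that are not $\eta$-good tends to $0$ with $\eta$.*

*Proof.* (a) For $m>|l|$ we have $|v_{n+l-m}|\ge\eta\theta^{m/2}$.

(b) Lemma 7 gives $\|e_{y,r}\|_2\le C|y|^{-1/2}$. So the $m$-th term of $Q_n$ is at most $C_\eta\min(\theta^{3m/8},\theta^{-m/8}\|\Phi_m\|_2)$. For each fixed $m$, $\|\Phi_m\|_2\to0$.

(c) If $n$ is not $\eta$-good, there is $i<n$ with $|v_i|<\eta$ and $n-i<C\log(1/|v_i|)$. Count such $n$ using (1). ∎

## 5. Proof of Theorem 1

Normalise $\|\phi\|_{C^1}\le1$, and put $F_n(h)=\int\Phi_n\,\Delta_hS_0\,dx$. For all real $h$,
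$$|F_n(h)|\le C\|\phi\|_\infty\min(|h|^{1/2},\theta^n),\qquad|F_n(h)|\le C4^n|h|.\tag{15}$$
The exponential bound follows from Lemma 4(c), after truncating $1_I\tau_hS_0$ at height $\theta^{-n/2}$ and then enlarging $\theta$. The last bound follows by moving the translation onto $\Phi_n$, whose only jumps are at $\pm p$.

We claim that
$$\int F_n\,d\nu=\frac{\sqrt\pi}2\,b_n.\tag{16}$$
Indeed,
$$\int_0^\infty e^{-i\xi u}\frac{du}{\sqrt u}=\sqrt{\frac\pi{2|\xi|}}\,(1-i\operatorname{sgn}\xi),\qquad\int(e^{i\xi h}-1)\,d\nu(h)=i\operatorname{sgn}\xi\,\sqrt{\frac{|\xi|}2}.$$
The product is $\frac{\sqrt\pi}2(1+i\operatorname{sgn}\xi)$, and $\frac1\pi\mathrm{p.v.}\int e^{i\xi u}du/u=i\operatorname{sgn}\xi$. Fourier inversion gives (16) when $\Phi_n$ is replaced by a function in $C_c^\infty$. The claim follows by mollifying $\Phi_n$, with dominating function $C_n\min(|h|,1)$.

Define
$$X_j(\delta)=\int\varphi\,\mathcal L_\delta^j\Delta_\delta\rho\,dx,\qquad Y_j(\delta)=\rho(0)\sum_k\big(F_{j+k}(\delta T_k)-F_{j+k}(\delta T_{k+1})\big).$$
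Then $a_j^\Omega=\int_{\Omega-t}X_j\,d\nu$ and $|X_j(\delta)|\le4^j|\delta|$. By (15) and $|T_k|\le C\lambda^{-k}$, for small $\varepsilon$,
$$|Y_j(\delta)|\le C\|\phi\|_\infty\min(|\delta|^{1/2},\theta^j),\qquad|Y_j(\delta)|\le C4^{\varepsilon j}|\delta|^{(1+\varepsilon)/2}.\tag{17}$$
These bounds also hold for the sum of the absolute values of the terms, so we may integrate term by term. Since $\int F(a\delta)\,d\nu=[a]^{1/2}\int F\,d\nu$, we obtain
$$\int_{\mathbb R}Y_j\,d\nu=\kappa\sum_kw_kb_{j+k}.$$

Fix one $\theta\in(1/25,1)$ valid in both (10) and (17). It suffices to treat $j$ with $\theta^j\le\delta_0$. We compare the two integrals on three ranges.

*Range $|\delta|\le25^{-j}$.* The integrals of $X_j$ and $Y_j$ are both $O((4/5)^{\varepsilon j})$.

*Range $25^{-j}<|\delta|\le\theta^j$.* By (10), $\int|X_j-Y_j|\,d|\nu|\le C(\theta^{\varepsilon j}+j\theta^j)$. The integral of $|Y_j|$ over the parameters missing from $\Omega$ is at most
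$$C\int_{|\delta|\le\theta^j,\ t+\delta\notin\Omega}\frac{d\delta}{|\delta|}\le C\theta^{(\beta-1)j}.$$

*Range $|\delta|>\theta^j$.* The integral of $Y_j$ is $O(\theta^{j/2})$. Define $E_j$ as the integral of $X_j$ over this part of $\Omega-t$.

This proves (2) for $a_j^\Omega$. In the last range, (10) and (17) give
$$|X_j(\delta)|\le C|\delta|^{1/2+\varepsilon}\|\phi\|_\infty\qquad(\theta^j<|\delta|\le\delta_0).\tag{18}$$
The right side is $|\nu|$-integrable on $[-\delta_0,\delta_0]$, so $|E_j|\le C\|\phi\|_\infty$.

By (F3) and $\int\Delta_\delta\rho=0$, the Cesàro means of $X_j(\delta)$ tend to $0$ for almost every $\delta$. By (18) and dominated convergence, so do those of $E_j$.

If $\Omega$ is uniformly mixing, mollifying $\rho$ and using Lemma 4(b) gives $|X_j(\delta)|\le C\theta_2^j$ on $\Omega-t$, for some $\theta_2<1$. Interpolating with (18) shows that $E_j$ decays exponentially.

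For the frozen function, take $X_j=\int\Phi_j\Delta_{\bar\delta}\rho$ and $Y_j=\rho(0)\sum_kF_{j+k}(\delta/D_k)$, and use (9) in place of (10). Lemma 4(b,c) and mollification give $|X_j|\le C\theta^j$. So the last range is exponentially small as well.

Finally,
$$\sum_jz^j\sum_kw_kb_{j+k}=U(z)B_\phi(z)-\sum_kw_k\sum_{n<k}b_nz^{n-k}.$$
The last sum is holomorphic for $|z|>\lambda^{-1/2}$. The same holds for $w_k^{\rm fr}$, and (3) follows. ∎

## 6. Proof of Theorem 2

### 6.1. Half-transversality

Divisibility by $2$ was used by Gleason and by Douady and Hubbard [DH] to prove classical transversality. We combine that idea with a bound on Galois conjugates.

Let $t\in(1,2)$ be MT, with cycle of period $q$. Let $v_{m+1}$ be the last nonperiodic point of the critical orbit. Then $v_{m+1+q}=-v_{m+1}\ne0$. We have $m\ge0$, because $v_0$ is not periodic and $-v_0\notin K$.

The equation $v_{m+2+q}=v_{m+2}$ is, up to sign, a monic polynomial equation in $t$ over $\mathbb Z$. So $t$ and all $v_k$ lie in the ring $\mathcal O$ of algebraic integers.

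Put $\omega_k=[-2v_k]^{1/2}\in\sqrt2\,\mathcal O$. Define $V_0=1$ and $V_{k+1}=1+\omega_kV_k$. Then
$$V_k\in1+\sqrt2\,\mathcal O,\qquad\sum_{i\le k}w_i^{\rm fr}=w^{\rm fr}_kV_k.$$
Suppose that $\mathcal J_{1/2}(t)=0$. Then $V_k=-\sum_{i\ge0}(\omega_k\cdots\omega_{k+i})^{-1}$ for all $k$. Since $v_{m+1}$ and $v_{m+1+q}$ are opposite and have the same image,
$$0=V_{m+1}+V_{m+1+q}=2+\omega_mV_m+\omega_{m+q}V_{m+q}.$$
Thus $\omega_m+\omega_{m+q}\in2\mathcal O$.

Write $\omega_m=\sqrt2\,a$ and $\omega_{m+q}=\sqrt2\,b$, with $a,b\in\mathcal O$. Then $a+b\in\sqrt2\,\mathcal O$. It follows that $a-b\in\sqrt2\,\mathcal O$ and $a^2+b^2=(a+b)^2-2ab\in2\mathcal O$. Therefore
$$-2v_{m+1}=v_m^2-v_{m+q}^2=a^4-b^4\in4\mathcal O .$$
So $v_{m+1}/2$ is a nonzero algebraic integer, and its modulus is less than $1$.

Every conjugate of $v_{m+1}$ lies on the finite critical orbit of a polynomial $t'-z^2$, with $t'$ conjugate to $t$. A bounded critical orbit of such a polynomial stays in $|z|\le2$. Hence the norm of $v_{m+1}/2$ is a nonzero integer of modulus less than $1$, a contradiction. ∎

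### 6.2. The residue

Let $y$ be a point of the postcritical cycle. By (14), $H_{m+2q}(y)=H_m(y)+O(\theta^m)$. Using (14) again along the preperiodic part of the orbit gives $b_{n+2q}=b_n+O(\theta^n)$. This proves the assertion on $B_\phi$ and the existence of $\bar b$.

All times are $\eta$-good for one $\eta$. So $\bar b$ is continuous on $C^1(I)$, by (12), (13) and Lemma 8(a).

Fix an even $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1=\vartheta(0)$, and put
$$\phi_h(x)=\vartheta((x-y)/h).\tag{19}$$
Let $h\to0$. Then $\mu(\phi_h)\to0$, and $Q_n(\phi_h)\to0$ uniformly in $n$ by Lemma 8(b). Also $P_{y,r}(\phi_h)=0$ by symmetry, while $P_{v,r}(\phi_h)\to0$ uniformly in $r$ for each $v\neq y$. By (12), $\bar b(\phi_h)\to1/q$, so $\bar b\ne0$.

The two limits follow from (3), since Cesàro convergence implies Abel convergence. ∎

## 7. Proof of Theorem 3

### 7.1. Natural boundary

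The argument is a variant of the right-limit method of Breuer and Simon [BrS], which was also used in [BMS].

**Step 1. There are $\eta>0$ and $\eta$-good times $n_i\to\infty$ such that $v_{n_i}$ tends to a nonperiodic point $y$.**

By Lemma 8(c), there are good times $n_i\to\infty$ along which $v_{n_i}$ converges. Suppose the limit lies on a cycle $O$. As $O$ is repelling, it has a closed neighbourhood $W\not\ni0$ such that forward orbits staying in $W$ lie in $O$, and backward orbits staying in $W$ converge to $O$.

The critical orbit is infinite, so it leaves $W$ at a first time $n_i'>n_i$, and $n_i'-n_i\to\infty$. All times in $[n_i,n'_i]$ are good, with $\eta$ replaced by $\min(\eta,\operatorname{dist}(0,W))$.

Pass to a subsequence so that $v_{n_i'-l}\to y_l$ for every $l\ge0$. The $y_l$ form a backward orbit that avoids $O$ and converges to $O$. They therefore cannot all lie on one cycle, and so some $y_l$ is nonperiodic. Use the times $n_i'-l$.

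**Step 2. Bump functions at $y$ isolate one coefficient.**

Define $\phi_h$ by (19), with this nonperiodic $y$. By scaling, $|P_{v,r}(\phi_h)|\le C$ for all $v,r,h$. So (12), (13) and Lemma 8(a) give
$$|b_{n_i+l}(\phi_h)|\le C(1+|l|)\qquad(l\ge-n_i),\tag{20}$$
uniformly in $i$ and $h$. We claim that for each $l\in\mathbb Z$,
$$\lim_{h\to0}\limsup_{i\to\infty}|b_{n_i+l}(\phi_h)-1_{l=0}|=0.\tag{21}$$

For $l=0$, use (12), Lemma 8(b), and the symmetry of $\phi_h$ about $y$. Indeed, for fixed $h$, $\sup_r|P_{v,r}(\phi_h)|\to0$ as $v\to y$.

For $l<0$, the times $n_i+l$ are $\eta\theta^{|l|/4}$-good. The points $v_{n_i+l}$ do not accumulate at $y$, because $y$ is not periodic. So all three terms of (12) tend to zero.

For $l>0$, use $b_{n_i+l}(\phi_h)=b_{n_i}(\phi_h\circ f^l)$. Since $f^l(y)\ne y$, the function $\phi_h\circ f^l$ vanishes on a fixed neighbourhood of $y$ for small $h$. It also tends to zero in $L^1$. So (12) and Lemma 8(b) apply again, which proves (21).

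We also claim that
$$\lim_{h\to0}\limsup_{j\to\infty}|E_j(\phi_h)|=0.\tag{22}$$
By (18), Fatou's lemma and dominated convergence, it suffices to show that for almost every $\delta$,
$$\lim_{h\to0}\limsup_{j\to\infty}\int\phi_h\,\mathcal L_\delta^j|\Delta_\delta\rho|\,dx=0.$$
In the first case of (F3), this holds unless $y$ lies on the attracting cycle, which happens for at most countably many $\delta$. In the second case, $\mathcal L_\delta^j|\Delta_\delta\rho|$ is eventually bounded by a fixed multiple of the invariant density, up to an arbitrarily small $L^1$ error. This proves (22).

**Step 3. Conclusion.**

Suppose that $\Psi^\Omega_\phi$ extends holomorphically across one open arc $\Gamma$ for all $\phi\in C^N(I)$. Let $\zeta$ be smooth and compactly supported in $\Gamma$. Put $\hat\zeta(l)=\int\zeta(z)z^l\,dm$, where $m$ is Haar measure on the circle. By the Riemann–Lebesgue lemma,
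$$\sum_{j\ge0}\hat\zeta(j-n)\,a^\Omega_j(\phi)=\int\zeta(z)\Psi^\Omega_\phi(z)z^{-n}dm\longrightarrow0\qquad(n\to\infty).$$
Insert (2), with $\phi=\phi_h$ and $n=n_i$. Let $i\to\infty$ and then $h\to0$. Since $\hat\zeta$ decays rapidly, (20)–(22) give
$$0=\sum_kw_k\hat\zeta(-k)=\int\zeta\,U\,dm.$$
So $U$ vanishes on $\Gamma$, which contradicts $w_0\ne0$.

Now take any disc centred on the unit circle. The $\phi$ for which $\Psi^\Omega_\phi$ has a bounded holomorphic extension to this disc form a proper linear subspace of $C^N(I)$. By Montel's theorem, this subspace is a countable union of closed sets, so it is meagre. Countably many discs suffice to prove (a) for $\Psi^\Omega_\phi$.

The proof for $\Psi_\phi^{\rm fr}$ is the same, with $w_k^{\rm fr}$ and without $E_j$. ∎

### 7.2. Vanishing of the radial residue

By (3), it suffices to show that the Cesàro means of $b_n$ tend to zero. Those of $\varphi(v_n)$ do, by hypothesis. It remains to treat $H_n(t)$, and we may assume that $\phi$ is real.

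**Step 1. For every $G\in C(K)$, $\frac1N\sum_{n<N}s_nG(v_n)\to0$.**

Any weak limit of $\frac1N\sum_{n<N}s_n\delta_{v_n}$ has the form $\xi\mu$ with $|\xi|\le1$. Since $s_{n+1}=s_n\operatorname{sgn}f'(v_n)$ and $\mu\{0\}=0$,
$$\int G\,\xi\,d\mu=\int(G\circ f)\,(\operatorname{sgn}f')\,\xi\,d\mu .$$
This extends to $G\in L^2(\mu)$. Taking $G=\xi$ gives equality in the Cauchy–Schwarz inequality, so $\xi=(\operatorname{sgn}f')\,\xi\circ f$. Extend $\xi$ to almost all of $I$ by this equation. Then $\xi$ is odd, and $|\xi|$ is a constant $c_0$ by ergodicity.

Fix a small $r$, and consider the long branches $g$ of $f^{-m}$ from the proof of Proposition 5. Each satisfies $\xi\circ g=\pm\xi$ and has distortion $1+O(\sqrt r)$ on $[-r,r]$. So the mean of $\xi$ over $g[-r,r]$ has modulus at most $c_0/2$.

These intervals are disjoint, and by (8) their total length is at least $cr$ for large $m$. Therefore
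$$\sum_g\int_{g[-r,r]}\big|\xi-\text{mean of $\xi$ on }g[-r,r]\big|\,dx\ \ge\ c\,r\,c_0/2 .$$
The left side tends to $0$ as $m\to\infty$, because the intervals shrink uniformly and $\xi$ can be approximated in $L^1$ by continuous functions. Hence $c_0=0$.

**Step 2. Truncation.**

Let $\pi_L$ be the nearest-point projection onto $[-L,L]$. It is odd and $1$-Lipschitz. By (14), at $\eta$-good times $n\ge M$,
$$|H_n(t)-s_{n-M}H_M(v_{n-M})|\le C\eta^{-2}\theta^{M/2}.$$
Apply Step 1 to the continuous function $\pi_L\circ H_M$. Let $M\to\infty$, and then let $\eta\to0$ using Lemma 8(c). This shows that $\pi_L(H_n(t))$ has Cesàro mean zero for every $L$.

Let $Z_n^\eta$ be the part of the sum $Z_n$ in which $|v_{n-m}|<\eta$. By (12) and (13), $|H_n(t)|\le C\eta^{-1/2}+CZ_n^\eta$. So for $L\ge C\eta^{-1/2}$,
$$\frac1N\sum_{n<N}|H_n(t)-\pi_L(H_n(t))|\le\frac CN\sum_{n<N}Z_n^\eta\le\frac CN\sum_{i<N,\ |v_i|<\eta}\log\frac1{|v_i|}.$$
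By (1), the upper limit of the right side tends to zero with $\eta$. Thus $H_n(t)$ has Cesàro mean zero. ∎

## References

[AM] A. Avila, C. G. Moreira, *Statistical properties of unimodal maps: physical measures, periodic orbits and pathological laminations*, Publ. Math. IHÉS 101 (2005).

[BL] A. Blokh, M. Lyubich, *Measurable dynamics of S-unimodal maps of the interval*, Ann. Sci. ENS 24 (1991).

[BMS] V. Baladi, S. Marmi, D. Sauzin, *Natural boundary for the susceptibility function of generic piecewise expanding unimodal maps*, Ergodic Theory Dynam. Systems 34 (2014).

[BrS] J. Breuer, B. Simon, *Natural boundaries and spectral theory*, Adv. Math. 226 (2011).

[BS] V. Baladi, D. Smania, *Fractional susceptibility functions for the quadratic family: Misiurewicz–Thurston parameters*, Comm. Math. Phys. 385 (2021). Statements are quoted from arXiv:2008.01654, version dated March 22, 2022.

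[BS12] V. Baladi, D. Smania, *Linear response for smooth deformations of generic nonuniformly hyperbolic unimodal maps*, Ann. Sci. ENS 45 (2012).

[DH] A. Douady, J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay (1984–85).

[K] G. Keller, *Exponents, attractors and Hopf decompositions for interval maps*, Ergodic Theory Dynam. Systems 10 (1990).

[KN] G. Keller, T. Nowicki, *Spectral theory, zeta functions and the distribution of periodic points for Collet–Eckmann maps*, Comm. Math. Phys. 149 (1992).

[Le] G. Levin, *On an analytic approach to the Fatou conjecture*, Fund. Math. 171 (2002).

[Ly] M. Lyubich, *Almost every real quadratic map is either regular or stochastic*, Ann. of Math. 156 (2002).

[MS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[N] T. Nowicki, *Some dynamical properties of S-unimodal maps*, Fund. Math. 142 (1993).

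[NS] T. Nowicki, S. van Strien, *Invariant measures exist under a summability condition for unimodal maps*, Invent. Math. 105 (1991).

[RL] J. Rivera-Letelier, *Asymptotic expansion of smooth interval maps*, arXiv:1204.3071.

[Ru] D. Ruelle, *Structure and f-dependence of the a.c.i.m. for a unimodal map f of Misiurewicz type*, Comm. Math. Phys. 287 (2009).

[S1] J. Sedro, *Pre-threshold fractional susceptibility functions at Misiurewicz parameters*, arXiv:2011.13648.

[S2] J. Sedro, *Pre-threshold fractional susceptibility function: holomorphy and response formula*, arXiv:2203.07942.

[T] M. Tsujii, *A simple proof for monotonicity of entropy in the quadratic family*, Ergodic Theory Dynam. Systems 20 (2000).
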